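\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\sn}{\mathfrak{s}}

\begin{document}

\begin{center}
{\large\bf A short proof of the Cartan formula in Finsler space forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\noindent{\bf Abstract:}
We give a short proof, based on the geodesic flow, of the Cartan-type formula of He, Chen, Yin and Ren for isoparametric hypersurfaces in a Finsler space form of flag curvature $c$. If either reversible torsion vanishes, we show that the focal submanifolds are anisotropic-minimal and that the weights in the formula can be taken to be the multiplicities. The proof covers every principal curvature when $c\ge0$, and every principal curvature with a focal point when $c<0$. The other principal curvatures, which the original proof also misses, are treated only under an additional assumption.

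\medskip
\noindent{\bf Key words:} Finsler space form, isoparametric hypersurface, Cartan formula, reversible torsion, geodesic flow.

\noindent{\it Mathematics Subject Classification (2020):} 53C60, 53C42.}

\section{Introduction}

Let $\lambda_1,\dots,\lambda_g$ be the distinct principal curvatures of an isoparametric hypersurface in a Riemannian space form of curvature $c$, and let $m_1,\dots,m_g$ be their multiplicities. Cartan \cite{C} found that for each $i$,
\begin{equation}\label{cartan}
\sum_{j\ne i}m_j\,\frac{c+\lambda_i\lambda_j}{\lambda_i-\lambda_j}=0 .
\end{equation}
For spheres, Nomizu \cite{N} and M\"unzner \cite{M} identified the left side with the mean curvature of a focal submanifold. That mean curvature is the same for all unit normals and changes sign with the normal, so it is zero.

He, Yin and Shen \cite{HYS} carried the notion of an isoparametric hypersurface over to Finsler manifolds. By a \emph{Finsler space form} $N(c)$ we mean a simply connected, forward and backward complete Finsler manifold of constant flag curvature $c$. Here \eqref{cartan} is no longer a local identity, as Palmer's example in \cite{GM} shows. Ge and Ma \cite{GM} proved a weighted version for complete hypersurfaces in Minkowski spaces. He, Chen, Yin and Ren \cite{HCYR} then introduced two \emph{reversible torsions} $\tau$ and $\tau'$. Their main theorem \cite[Theorem 1.1]{HCYR} asserts \eqref{cartan} and the minimality of the focal submanifolds if $\tau=0$. If $\tau'=0$, it asserts \eqref{cartan} with some weights $k_j\ge m_j$ in place of $m_j$.

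Their proof passes through the Codazzi equation, the integrability of the principal distributions, the principal curvatures of tubes, and the reverse metric. We know of no other proof. Chen and He \cite[Section 3.2]{CH} have since pointed out two gaps in it. It is not shown that \emph{every} unit normal of a focal submanifold comes from the hypersurface. Moreover, for $c<0$ a principal curvature with $|\lambda_i|\le\sqrt{-c}$ has no focal submanifold at all. They indicate how to avoid these difficulties by further assumptions on the isoparametric function and on the principal curvatures.

In this paper we use none of the four tools just listed, and we close the first gap with no further assumption.

\begin{theo}[Cartan formula]\label{main}
Suppose that $\tau=0$ or $\tau'=0$ on $N(c)$. Let $M$ be a connected isoparametric hypersurface whose distinct principal curvatures $\lambda_1,\dots,\lambda_g$ have multiplicities $m_1,\dots,m_g$. Then all focal submanifolds of $M$ are anisotropic-minimal. Formula \eqref{cartan} holds for every $i$ if $c\ge0$, and for every $i$ with $|\lambda_i|>\sqrt{-c}$ if $c<0$.
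\end{theo}

\begin{coro}\label{cor}
Under the same hypotheses:\\
$(1)$ If $c\le0$, at most one $\lambda_i$ satisfies $|\lambda_i|>\sqrt{-c}$. In particular $g\le2$ if $c=0$.\\
$(2)$ If $c>0$, write $\lambda_i=\sqrt c\cot\theta_i$ with $0<\theta_1<\dots<\theta_g<\pi$. Then $\theta_i=\theta_1+(i-1)\pi/g$, and $m_i=m_{i+2}$ with indices modulo $g$.
\end{coro}

\begin{rema}\label{scope}
Theorem \ref{main} improves on \cite[Theorem 1.1]{HCYR} when $\tau'=0$, since it gives $k_j=m_j$ and minimality. It falls short of that statement in one respect: it omits the indices with
\[
c<0,\qquad |\lambda_i|\le\sqrt{-c}.
\]
This is the second gap above. For these indices we can neither prove nor disprove the formula in general.

They are covered if the Cartan tensor is bounded, in particular for all Berwald and Randers metrics. Indeed, by Akbar-Zadeh's theorem \cite{AZ,S}, a complete Finsler metric of constant negative flag curvature with bounded Cartan tensor is Riemannian, and then \cite{C} applies. Neither result is used below.
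\end{rema}

The method is to lift $M$ to the unit tangent bundle and move it by the geodesic flow. The lift stays smooth and closed at a focal time, and a connectedness argument shows that it then contains all unit normals of the focal submanifold (Lemma \ref{focal}). This one lemma settles the case $\tau=0$. For $\tau'=0$ we need a second lemma (Lemma \ref{torsion}), which shows in particular that $F$ is reversible unless $c=0$.

Several ingredients are borrowed. The comparison of opposite normals goes back to \cite{N,M} and is also the plan of \cite{HCYR}, where Jacobi fields are used to compute the focal curvatures. The sign argument for $c=0$ is that of \cite{GM}. Lifting a hypersurface to its normals is standard in Lie sphere geometry \cite{P}. The local step in Lemma \ref{focal} is the classical fact that a conic Lagrangian whose projection has constant rank is locally a conormal bundle \cite{D}.

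\section{Preliminaries}

\subsection{The Berwald connection and the geodesic flow}

The facts in this subsection are standard; see \cite{BCS,S}. Let $(N,F)$ have dimension $n\ge2$, fundamental tensor $g_y$, geodesic coefficients $G^i$ and unit tangent bundle $\pi:SN\to N$. For $\eta\in SN$ put $\eta^\perp=\ker g_\eta(\eta,\cdot)$.

In local coordinates, let $\Gamma_y$ be the symmetric bilinear map with components $\partial^2G^i/\partial y^j\partial y^k$. By homogeneity, the $y$-derivative of $\Gamma_y(y,\cdot)$ is $\Gamma_y$. Given a curve $\eta(t)$ in $SN$ over $x(t)$, the Berwald derivative of a vector field $W$ along $x(t)$ is $D^\eta_tW=\dot W+\Gamma_\eta(\dot x,W)$. The Cartan and Landsberg tensors vanish when one argument is $\eta$, so
\begin{equation}\label{leibniz}
\frac{d}{dt}\,g_\eta(\eta,W)=g_\eta(D^\eta_t\eta,W)+g_\eta(\eta,D^\eta_tW).
\end{equation}
In particular $D_t^\eta\eta\in\eta^\perp$. We identify $T_\eta SN$ with $T_xN\times\eta^\perp$ by writing the velocity of $\eta(t)$ as
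\[
(X,Y)=(\dot x,\,D^\eta_t\eta).
\]

On $N(c)$ the geodesic flow $\varphi_s$ is a diffeomorphism of $SN$ for every $s\in\mathbb R$. We identify $(\varphi_s\eta)^\perp$ with $\eta^\perp$ by parallel translation along the geodesic, which preserves the inner product $g_{\varphi_s\eta}$. Let $\sn$ solve $\sn''+c\,\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. The Jacobi equation $J''+cJ=0$ says that
\begin{equation}\label{flow}
d\varphi_s(X,Y)=\big(\sn'(s)X+\sn(s)Y,\ -c\,\sn(s)X+\sn'(s)Y\big),\qquad X,Y\in\eta^\perp .
\end{equation}

Finally, if $c=0$, every unit vector field $V$ along a map $x(s,t)$ satisfies
\begin{equation}\label{flat}
D^V_sD^V_tV=D^V_tD^V_sV .
\end{equation}
Indeed, the difference is given by the curvature $R^i_{\ kl}=\frac13(\partial_{y^l}R^i_{\ k}-\partial_{y^k}R^i_{\ l})$, and the Riemann curvature $R^i_{\ k}$ is zero.

\subsection{Reversible torsions}

Let $\mathcal L\eta=g_\eta(\eta,\cdot)$ be the Legendre transform and $F^*$ the dual metric. For $\eta\in SN$ put $\rho=\rho(\eta)=F^*(-\mathcal L\eta)>0$, and define the unit vector $\eta_-$ by
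\begin{equation}\label{minus}
g_\eta(\eta,\cdot)+\rho\,g_{\eta_-}(\eta_-,\cdot)=0 .
\end{equation}
Then $\eta\mapsto\eta_-$ is a smooth involution of $SN$, with $\eta_-^\perp=\eta^\perp$ and $\rho(\eta)\rho(\eta_-)=1$. We write its differential as
\[
(X,Y)\longmapsto(X,Y_-).
\]

\begin{defi}[\cite{HCYR}]
For a local unit vector field $\eta$ and $X\in\eta^\perp$, the \emph{reversible torsions} are
\[
\tau_\eta(X)=D^\eta_X\eta+D^{\eta_-}_X\eta_-,\qquad
\tau'_\eta(X)=D^\eta_X\eta-D^{\eta_-}_X\eta .
\]
A torsion \emph{vanishes} if it is zero for all such $\eta$ and $X$.
\end{defi}

Every $(X,Y)$ with $X\ne0$ is tangent to a local section of $SN$. Hence
\begin{equation}\label{tau}
\tau=0\quad\Longrightarrow\quad Y_-=-Y\ \text{ whenever }0\ne X\in\eta^\perp .
\end{equation}
If $F$ is reversible, then $\eta_-=-\eta$ and $\Gamma_{-\eta}=\Gamma_\eta$, so $\tau=\tau'=0$.

\subsection{Isoparametric hypersurfaces}

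For an embedded submanifold $S\subset N$, the unit normal bundle
\[
\mathcal N^0S=\{\eta\in SN:\ \pi\eta\in S,\ T_{\pi\eta}S\subset\eta^\perp\}
\]
is an embedded $(n-1)$-dimensional submanifold of $SN$, invariant under $\eta\mapsto\eta_-$. Through $\mathcal L$, its fibres are spheres of dimension $\operatorname{codim}S-1$. The \emph{shape operator} is defined by
\begin{equation}\label{shape}
A_\eta X=-Y^\top\qquad\text{for }(X,Y)\in T_\eta\mathcal N^0S,
\end{equation}
where $\top$ is the $g_\eta$-orthogonal projection to $TS$. It is well defined and $g_\eta$-self-adjoint, because \eqref{leibniz} gives $-g_\eta(Y,W)=g_\eta(\eta,D^\eta_XW)$ for tangent fields $W$. We call $S$ \emph{anisotropic-minimal} if $\operatorname{tr}A_\eta=0$ for all $\eta\in\mathcal N^0S$.

A nonconstant $C^1$ function $f$ on $N$, smooth where $df\neq0$, is \emph{isoparametric} if on that set $F(\nabla f)$ is a smooth function of $f$ and $\operatorname{tr}D^{\nabla f}\nabla f$ is a continuous function of $f$. Here $\nabla f=\mathcal L^{-1}df$. A connected \emph{isoparametric hypersurface} $M$ is a component of a regular level set, with unit normal $\mathbf n=\nabla f/F(\nabla f)$.

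We use only two properties of such an $M\subset N(c)$. It is embedded as a closed subset, and its principal curvatures, the eigenvalues of $A_{\mathbf n}$, are constant \cite{HYS}.

\section{Reversible torsion of Finsler space forms}

This section is needed only when $\tau'=0$. It replaces the computation in \cite[Section 4.4]{HCYR}, which applies \eqref{leibniz} with $D^{\eta_-}$ in place of $D^\eta$ without justification.

\begin{lemm}\label{torsion}
Suppose that $\tau'=0$ on $N(c)$.\\
$(1)$ If $c\ne0$, then $F$ is reversible, and so $\tau=0$.\\
$(2)$ If $c=0$, the shape operators of every submanifold satisfy
\begin{equation}\label{sign}
g_\eta(A_\eta X,X)+\rho\,g_{\eta_-}(A_{\eta_-}X,X)=0 .
\end{equation}
\end{lemm}

\begin{proof}
Put $B=\Gamma_\eta-\Gamma_{\eta_-}$. The hypothesis, applied at $\eta$ and at $\eta_-$, says that $B(X,\eta)=B(X,\eta_-)=0$ for $X\in\eta^\perp$. Along a curve in one fibre $S_xN$ we have $\dot\eta,\dot\eta_-\in\eta^\perp$, so
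\[
\frac{d}{dt}B(\eta,\eta_-)
=\frac{d}{dt}\big[\Gamma_\eta(\eta,\eta_-)-\Gamma_{\eta_-}(\eta_-,\eta)\big]
=B(\dot\eta,\eta_-)+B(\eta,\dot\eta_-)=0 .
\]
Thus $B(\eta,\eta_-)$ is constant on $S_xN$. It changes sign under $\eta\mapsto\eta_-$, so it is zero. Both $\eta$ and $\eta_-$ are transverse to $\eta^\perp$, and therefore
\begin{equation}\label{B}
B(\eta,\cdot)=B(\eta_-,\cdot)=0 .
\end{equation}

Now differentiate \eqref{minus} along any curve in $SN$ with velocity $(X,Y)$. By \eqref{leibniz}, for all $W$,
\begin{equation}\label{master}
g_\eta(Y,W)+\rho\,g_{\eta_-}(Y_-,W)+\dot\rho\,g_{\eta_-}(\eta_-,W)+g_\eta(\eta,B(X,W))=0 .
\end{equation}
Taking $Y=0$ and $W=\eta_-$ gives $d\rho(X,0)=0$ for all $X$. The geodesic flow has velocity $(\eta,0)$, so it preserves $\rho$. For this velocity \eqref{B} and \eqref{master} also give $Y_-=0$. That is, $D_s^{\eta_-}\eta_-=0$ along every orbit of the flow.

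(1) Fix $s$ with $\sn(s)\neq0$. For $E\in\eta^\perp$, formula \eqref{flow} and $\rho\circ\varphi_s=\rho$ give
\[
0=d\rho_\eta(E,0)=-c\,\sn(s)\,d\rho_{\varphi_s\eta}(0,E).
\]
Since $\varphi_s$ is onto, $\rho$ is constant. Then $\rho(\eta)\rho(\eta_-)=1$ forces $\rho=1$. So $F^*$ is reversible, and hence so is $F$.

(2) For $X,Y\in\eta^\perp$ write $Y_-=TX-QY$, where $T$ and $Q$ are endomorphisms of $\eta^\perp$. Taking $X=0$ in \eqref{master} gives
\begin{equation}\label{Q}
g_\eta(Y,W)=\rho\,g_{\eta_-}(QY,W),\qquad Y,W\in\eta^\perp .
\end{equation}
Replacing $W$ by $QW$ shows that $Q$ is self-adjoint and nonnegative for $g_\eta$.

We claim that $T=0$. Let $T_s,Q_s$ be the values of $T,Q$ at $\varphi_s\eta$. Take a curve $\eta(t)$ with initial velocity $(X,Y)$, and put $V(s,t)=(\varphi_s\eta(t))_-$. We have $D^V_sV=0$, so $D^V_sD^V_tV=0$ by \eqref{flat}. By \eqref{B}, $D_s^V$ is the usual covariant derivative along the geodesic. Hence, by \eqref{flow},
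\[
D^V_tV|_{t=0}=T_s(X+sY)-Q_sY
\]
is independent of $s$. For a given $s$, choose $X=-sY$ and compare with the value at $0$. This gives
\[
Q_s=Q_0+sT_0\qquad\text{for all }s\in\mathbb R .
\]
All these operators are self-adjoint and nonnegative, so $T_0=0$.

Thus $Y_-=-QY$, and \eqref{Q} with $W=X$ reads $g_\eta(Y,X)+\rho\,g_{\eta_-}(Y_-,X)=0$. For $(X,Y)$ tangent to a unit normal bundle, this is \eqref{sign}.
\end{proof}

\section{Isoparametric hypersurfaces in Finsler space forms}

\subsection{Focal submanifolds}

Let $V_j$ be the eigenspace of $A_{\mathbf n}$ for $\lambda_j$. The lift $\mathbf n(M)$ is an embedded $(n-1)$-dimensional submanifold of $SN$ and a closed subset. Its tangent space is spanned by the vectors $(E,-\lambda_jE)$ with $E\in V_j$.

By \eqref{flow}, the map $\pi\circ\varphi_s\circ\mathbf n$ fails to be an immersion exactly when $\sn'(s)=\lambda_i\sn(s)$ for some $i$. We call such an $s\in\mathbb R$ a \emph{focal time} of $\lambda_i$. One exists if and only if $c+\lambda_i^2>0$. Fix such $i$ and $s$, and put
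\[
\Lambda=\varphi_s(\mathbf n(M)),\qquad
\mu_j=\frac{c+\lambda_i\lambda_j}{\lambda_i-\lambda_j}\quad(j\ne i).
\]
Since $\varphi_s$ is a diffeomorphism, $\Lambda$ is again embedded and closed. We have $\sn(s)\ne0$ and
\[
d\varphi_s(E,-\lambda_jE)=\sn(s)\big((\lambda_i-\lambda_j)E,\ -(c+\lambda_i\lambda_j)E\big).
\]
So at each $\eta\in\Lambda$, the parallel translates $V_j(\eta)$ of the $V_j$ satisfy $\eta^\perp=\bigoplus_jV_j(\eta)$ and
\begin{equation}\label{tangent}
T_\eta\Lambda=\big(\{0\}\times V_i(\eta)\big)\oplus\bigoplus_{j\ne i}\{(E,-\mu_jE):E\in V_j(\eta)\}.
\end{equation}

In particular $P_\eta:=d\pi(T_\eta\Lambda)=\bigoplus_{j\neq i}V_j(\eta)$ has constant dimension and lies in $\eta^\perp$. By the rank theorem, each point of $\Lambda$ has a neighbourhood $U$ that $\pi$ maps submersively onto an embedded submanifold $S$ of codimension $m_i+1$. These $S$ are the local sheets of the \emph{focal submanifold} $\pi(\Lambda)$.

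\begin{lemm}\label{focal}
For every sheet $S$, the whole bundle $\mathcal N^0S$ is an open subset of $\Lambda$. For every $\eta\in\mathcal N^0S$, the shape operator $A_\eta$ equals $\mu_j$ on the $m_j$-dimensional space $V_j(\eta)$, for each $j\ne i$.
\end{lemm}

\begin{proof}
For $\zeta\in U$ we have $T_{\pi\zeta}S=P_\zeta\subset\zeta^\perp$. So $U\subset\mathcal N^0S$, and $U$ is open there because both have dimension $n-1$. As this applies near every point of $\Lambda$, we obtain:
\begin{quote}
$(*)$ If $\zeta\in\Lambda$, then every unit vector $\zeta'$ at $\pi\zeta$ that is normal to $P_\zeta$ and close enough to $\zeta$ belongs to $\Lambda$ and has $P_{\zeta'}=P_\zeta$.
\end{quote}
Fix $p\in S$ and consider the nonempty set
\[
\{\zeta\in\mathcal N^0_pS\cap\Lambda:\ P_\zeta=T_pS\}.
\]
It is open in $\mathcal N^0_pS$ by $(*)$. It is closed because $\Lambda$ is closed and $P_\zeta$ is continuous on $\Lambda$. The sphere $\mathcal N^0_pS$ has dimension $m_i\ge1$, so it is connected and equals this set.

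Hence $\mathcal N^0S\subset\Lambda$, and it is open in $\Lambda$ by dimension. Its tangent spaces are therefore given by \eqref{tangent}, and \eqref{shape} gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By Lemma \ref{torsion}(1), there are two cases.

\medskip\noindent\textbf{Case I: $\tau=0$.}
Suppose that $c+\lambda_i^2>0$, and let $\eta$ be any unit normal of a sheet $S$ belonging to $\lambda_i$. For $E\in V_j(\eta)$ with $j\ne i$, the vector $(E,-\mu_jE)$ is tangent to $\mathcal N^0S$ at $\eta$. By \eqref{tau}, $(E,\mu_jE)$ is then tangent to $\mathcal N^0S$ at $\eta_-$. So $A_{\eta_-}=-A_\eta$. Lemma \ref{focal}, applied at $\eta_-$ and at $\eta$, gives
\[
\sum_{j\ne i}m_j\mu_j=\operatorname{tr}A_{\eta_-}=-\operatorname{tr}A_\eta=-\sum_{j\ne i}m_j\mu_j .
\]
This proves \eqref{cartan} and the minimality of $S$. The only other index in the statement has $c=\lambda_i=0$, and then each term of \eqref{cartan} is zero.

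\medskip\noindent\textbf{Case II: $\tau'=0$ and $c=0$.}
If all principal curvatures vanish, there is nothing to prove. Otherwise choose $\lambda_i\ne0$ with $1/\lambda_i$ as large as possible. For $j\neq i$,
\[
\mu_j=0\ \text{ if }\lambda_j=0,\qquad
\mu_j=\Big(\frac1{\lambda_j}-\frac1{\lambda_i}\Big)^{-1}<0\ \text{ if }\lambda_j\ne0 .
\]
By Lemma \ref{focal}, both terms of \eqref{sign} are nonpositive on a sheet belonging to $\lambda_i$. Hence $A_\eta=0$ for every unit normal $\eta$, and $\lambda_i$ is the only nonzero principal curvature. So the only focal submanifold is anisotropic-minimal, and for every index each term of \eqref{cartan} is zero.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
In Case II, part (1) has just been proved. In Case I we follow M\"unzner \cite{M}. Since $A_{\eta_-}=-A_\eta$, the numbers $\mu_j$, counted with multiplicities $m_j$, are symmetric about $0$. By \eqref{flow} and \eqref{tangent}, $s+t$ is a focal time exactly when $\sn(t)=0$ or $\sn'(t)=\mu_j\sn(t)$, with multiplicity $m_i$ or $m_j$ respectively. As $\sn$ is odd, the set of focal times, with multiplicities, is symmetric about each of its points.

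If $c\le0$, this set is finite, so it has at most one point. If $c>0$, it consists of the numbers $(\theta_j+k\pi)/\sqrt c$ with $k\in\mathbb Z$. The two neighbours of each point then lie at equal distances from it and have equal multiplicities, which is (2).
\end{proof}

\end{document}
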